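\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{nfi}[lemma]{Noether--Fano inequality}
\theoremstyle{definition}
\newtheorem{emp}[lemma]{}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{defns}[lemma]{Definitions}
\newtheorem{rk}[lemma]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\Oh}{\mathcal O}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dashto}{\dashrightarrow}
\newcommand{\qeq}{\sim_\QQ}
\newcommand{\KXnH}{K_X+\frac1n\HH}
\newcommand{\ep}{\varepsilon}
\newcommand{\fie}{\varphi}
\renewcommand{\proofname}{\textsc{Proof}}

\begin{document}

\title{An elementary classification of elliptic and K3 fibrations
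birational to $X_{30}\subset\PP(1,4,5,6,15)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Ryder showed that a general hypersurface of degree 30 in
$\PP(1,4,5,6,15)$ has exactly one birational K3 fibration, no
birational elliptic fibration, and no Fano model with canonical
singularities other than itself. We give a short proof. Differentiation
turns a nonterminal singularity of a linear system into a vanishing
condition on Taylor series. Taking the norm from a double cover then
reduces the problem to comparing the order of vanishing of a polynomial
with its degree. No use is made of birational rigidity, the
$4n^2$-inequality, intersection numbers or the minimal model program.
\end{abstract}

\section{Introduction}

The hypersurfaces $X_{30}\subset\PP(1,4,5,6,15)$ form number~75 of the
95 families of Fano 3-folds whose general members were shown to be
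birationally rigid by Corti, Pukhlikov and Reid~\cite{CPR}. Following
the work of Cheltsov~\cite{Ch00} on smooth Fano varieties,
Ryder~\cite[Theorem~1.1]{Ry06} determined the elliptic fibrations, K3
fibrations and canonical Fano 3-folds birational to a general member of
this family. Our purpose is to give an elementary proof of his theorem.
We state it with the generality assumption made explicit.

\begin{thm}\label{thm:main}
Let $X=X_{30}\subset\PP(1,4,5,6,15)_{x,y,z,t,u}$ be a quasismooth
hypersurface whose equation contains the monomial $y^5z^2$, and let
$\pi=(x^4,y)\colon X\dashto\PP^1$.
\begin{itemize}
\item[(a)] For every K3 fibration $g\colon Z\to T$ and birational map
$\Phi\colon X\dashto Z$ there is an isomorphism $\iota\colon\PP^1\to T$
with $g\circ\Phi=\iota\circ\pi$.
\item[(b)] No elliptic fibration is birational to $X$.
\item[(c)] Every birational map $\Phi\colon X\dashto Z$ to a Fano
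3-fold with canonical singularities is an isomorphism.
\end{itemize}
\end{thm}

The assumption on $y^5z^2$ is necessary for (a), though not for (b) and
(c); see Remark~\ref{rk:special}.

Part (b) for general $X$ is also due to Cheltsov and Park~\cite{CP06}.
Elliptic and K3 fibrations were later classified for general members of
all 95 families, in \cite{Ch07} and \cite{CP09} respectively. Recently
Cheltsov and Tschinkel~\cite[Theorem~13]{CT26} proved (b) for every
quasismooth member of families 75, 84, 87 and~93.

The proofs in \cite{Ry06}, \cite{CP06} and \cite{CT26} share one plan.
They start from birational superrigidity, proved in \cite{CPR} and
\cite{CP17}. They exclude curves by degree estimates, and smooth points
by the $4n^2$-inequality. At singular points they apply Kawamata's
theorem~\cite{Ka96} and study the cone of curves of the weighted
blowup. For (a), Ryder goes on to play a two ray game through an
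antiflip. Of these ingredients we keep only a local inequality of
Kawamata, and we prove it directly.

\subsection*{Outline of paper}

\begin{emp}
In \S\ref{sec:constr} we check that $\pi$ does give a K3 fibration, by
compactifying its affine fibres as double planes.
\end{emp}

\begin{emp}
The substance of the paper is \S\ref{sec:excl}, where we prove the
following.
\end{emp}

\begin{thm}\label{thm:aux}
Let $X$ be as in Theorem~\ref{thm:main}. If $\HH$ is a mobile linear
system of degree $n$ on $X$ and $\KXnH$ is nonterminal, then every
member of $\HH$ is defined by a polynomial in $x$ and $y$ alone.
\end{thm}

To each $P\in X$ we attach a weighted order of vanishing $w_P$. By
Lemma~\ref{lem:local}, nonterminality provides a point $P$ such that
$w_P(h)\ge n$ for the equations $h$ of all members of $\HH$. Now $X$ is
a double cover of $\PP(1,4,5,6)$, and the norm of $h$ is a polynomial
of degree $2n$ in $x,y,z,t$. Inspecting monomials of norms shows that
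$P$ has index~5 and that $h\in\CC[x,y]$.

\begin{emp}
In \S\ref{sec:class} we prove the form of the Noether--Fano inequality
that we need. Together with Theorem~\ref{thm:aux} it gives
Theorem~\ref{thm:main} at once.
\end{emp}

\subsection*{Why is family 75 so accessible?}

Once $x$ is fixed, the remaining variables $y,z,t$ all have weight at
least~4. A norm of weighted degree $2n$ therefore has ordinary degree
at most $n/2$ in them, which is far too small to allow vanishing to
order $n$. Only at the points of index 4 and~5 are the local weights
large enough to call for a closer look. We do not treat families 34, 88
and~90, for which analogous results are stated in~\cite{Ry06}.

\subsection*{Conventions and assumptions}

\begin{emp}\label{emp:eqn}
We work over $\CC$, with the terminology of~\cite{KM}. By
quasismoothness the equation of $X$ contains $u^2$. Completing the
square, we write it as
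\[ u^2=f(x,y,z,t). \]
This does not affect the monomial $y^5z^2$, as $z^3$ and $yzt$ are the
only monomials of degree 15 in $y,z,t$. Quasismoothness at the
coordinate points forces $z^6$, $t^5$ and $y^6t$ to appear in $f$.
After rescaling,
\begin{equation}\label{eq:f}
f(0,y,z,t)=z^6+t^5+y^6t+\alpha y^5z^2+\beta y^3t^3+\gamma y^2z^2t^2
+\delta yz^4t,
\end{equation}
and our assumption is that $\alpha\ne0$.

Put $R=\CC[x,y,z,t,u]/(u^2-f)$. A \emph{form} is a homogeneous element
of $R$. We use the following standard facts (see \cite{Fl00,CPR}): $X$
has $\QQ$-factorial terminal singularities, its class group is
generated by the ample class $A=-K_X=\Oh_X(1)$, and $H^0(X,nA)=R_n$.
\end{emp}

\begin{defns}\label{defns:val}
Let $E$ be an exceptional prime divisor on a resolution of $X$. We
write $a_E>0$ for its discrepancy. For a nonzero form $h$, we write
$v_E(h)$ for the coefficient of $E$ in the pullback of the
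$\QQ$-Cartier divisor $\{h=0\}$. A mobile linear system has
\emph{degree $n$} if it is contained in $|nA|$. For such a system
$\HH$, we call $\KXnH$ \emph{nonterminal} if there is an $E$ with
$v_E(h)\ge na_E$ for the equations $h$ of all members of $\HH$, and
\emph{terminal} otherwise.
\end{defns}

\begin{defns}
A \emph{fibration} is a morphism $g\colon Z\to T$ of normal projective
varieties with $g_*\Oh_Z=\Oh_T$ and $0<\dim T<\dim Z$. It is
\emph{elliptic} or \emph{K3} according as its general fibre is an
elliptic curve or a K3 surface, with Du Val singularities allowed. A
normal projective variety $Z$ is \emph{Fano} if $-K_Z$ is $\QQ$-Cartier
and ample; we impose no condition on its Picard number.
\end{defns}

\subsection*{Acknowledgment of sources}

At singular points, the statement of Lemma~\ref{lem:local} is due to
Kawamata~\cite{Ka96}. At smooth points it is classical. Estimates of
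this kind go back to Tougeron (see \cite[\S5]{JM12}), and
differentiation is a known way of obtaining them; what we add is an
integrality argument that makes it yield Kawamata's sharp bound.
Pushing divisors down from a double cover is familiar from the work of
Iskovskikh, Pukhlikov and others on double spaces. Recompactifying
affine fibres, as in \S\ref{sec:constr}, is a device from
\cite[\S3]{CP06} that is also used in~\cite{CT26}.
Inequality~\ref{nfi} and the method of its proof are standard
\cite{Co95,Ch00,CP06,CP09}.

\section{Construction of the K3 fibration}\label{sec:constr}

\begin{prop}\label{prop:K3}
There are a smooth projective 3-fold $Z$, a K3 fibration
$g\colon Z\to\PP^1$ and a birational map $\Phi\colon X\dashto Z$ with
$g\circ\Phi=\pi$.
\end{prop}

\begin{proof}
On the smooth affine 3-fold $X\cap\{x\ne0\}$ the fibres of $\pi$ are
the surfaces $u^2=f(1,\lambda,z,t)$. For general $\lambda$ this surface
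is smooth, and hence so is the affine curve $f(1,\lambda,z,t)=0$. Each
monomial $z^it^j$ of its equation has $5i+6j\le30$, so $i+j\le6$, with
equality only for $z^6$. The closure of the curve in $\PP^2_{s,z,t}$ is
thus a sextic meeting $\{s=0\}$ only at $(0:0:1)$. It is smooth there
because of the term $st^5$. The double planes branched in these sextics
form a smooth projective family of K3 surfaces over an open subset of
$\PP^1$. Take for $Z$ a smooth projective compactification of this
family over $\PP^1$.
\end{proof}

\section{Exclusions}\label{sec:excl}

We first reduce Theorem~\ref{thm:aux} to a question about Taylor
series (\S\ref{subsec:local}). We answer it at smooth points in
\S\ref{subsec:smooth} and at singular points in \S\ref{subsec:sing}.

\subsection{Local weights}\label{subsec:local}

Let $P\in X$, and let $\xi$ be the first of $x,y,z,t$ that does not
vanish at $P$. The affine 3-fold $U=\operatorname{Spec}R/(\xi-1)$ is
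smooth, by quasismoothness. The open set $X\cap\{\xi\ne0\}$ is its
quotient by the cyclic group of order $\deg\xi$. Choose $p\in U$ over
$P$. The \emph{index} $r$ of $P$ is the order of the stabiliser of $p$,
that is, the greatest common divisor of the weights of the coordinates
that are nonzero at~$P$.

We choose local coordinates $s_1,s_2,s_3$ on $U$ at $p$ and give them
weights $w_1,w_2,w_3$. If $r=1$, take any local coordinates, with
weights $(1,1,1)$. The points with $r>1$, and our choices there, are as
follows.
\[
\begin{array}{c|l|c|c|c}
r & \text{position of }P & \xi & (s_1,s_2,s_3) & (w_1,w_2,w_3)\\ \hline
2 & x=z=u=0,\ yt\ne0 & y & (x,z,u) & (1,1,1)\\
3 & x=y=z=0 & t & (x,y,z) & (1,1,2)\\
4 & x=z=t=u=0 & y & (x,z,u) & (1,1,3)\\
5 & x=y=t=0 & z & (x,y,t) & (1,4,1)
\end{array}
\]
These are local coordinates for $r=3,5$ because $u(p)\ne0$. For $r=2,4$
the derivatives of $u^2-f$ with respect to $x,z,u$ have odd degree and
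so vanish at $p$. Smoothness of $U$ then gives
$(\partial f/\partial t)(p)\ne0$, as required.

By (\ref{eq:f}) the table contains finitely many points, so $U\to X$ is
\'etale in codimension one. In each row
\begin{equation}\label{eq:weights}
w_i\equiv\deg s_i \pmod r \qquad\text{and}\qquad w_1+w_2+w_3=r+1.
\end{equation}

\begin{defn}
For a form $h$, let $w_P(h)$ be the least weight $\sum m_iw_i$ of a
monomial $s_1^{m_1}s_2^{m_2}s_3^{m_3}$ in the Taylor series of $h|_U$
at $p$, with $w_P(0)=\infty$. This is independent of $p$, since the
cyclic group multiplies forms by scalars. For $r\le2$ it is the
ordinary multiplicity $\mult_ph$.
\end{defn}

\begin{lemma}[cf.\ Kawamata \cite{Ka96}]\label{lem:local}
Let $E$ be an exceptional prime divisor over $X$ and $P$ a general
point of its centre. Then $v_E(h)\le a_E\,w_P(h)$ for every nonzero
form $h$.
\end{lemma}

\begin{proof}
Put $a=a_E$. Extend $\ord_E$ to a valuation $v$ of $\CC(U)$ whose
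centre on $U$ contains $p$. Then $v=\frac1e\ord_{E'}$ for a prime
divisor $E'$ over $U$, where $e$ is the ramification index, and
$v(h|_U)=v_E(h)$. If the centre of $E$ is a curve then $r=1$, and we
choose the coordinates so that its preimage is $\{s_1=s_2=0\}$ near
$p$. In all cases the numbers $v_i=v(s_i)$ are nonnegative and at most
one of them is zero.

We claim that, for $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{eq:int}
(w_i-1)a+v_j+v_k\ge1.
\end{equation}
The left hand side is positive, so it suffices to show that it is an
integer. If $r=1$ then $X$ is smooth at $P$ and $U\to X$ is \'etale at
$p$, so $a,v_j,v_k\in\ZZ$. Suppose $r>1$. For a nonzero form $q$ of
degree $d$ the divisor $\{q=0\}+dK_X$ is principal, so
$v_E(q)\equiv da$ modulo $\ZZ$. Applied to the coordinates that are
nonzero at $P$, this gives $ra\in\ZZ$. Applied to $s_j$ and $s_k$, it
gives, by (\ref{eq:weights}),
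\[ (w_i-1)a+v_j+v_k\equiv(w_1+w_2+w_3-1)a=ra\equiv0 \pmod\ZZ. \]
This proves (\ref{eq:int}).

Let $\omega=ds_1\wedge ds_2\wedge ds_3$ and
$\partial_i=\partial/\partial s_i$. As $U\to X$ is \'etale in
codimension one, the Hurwitz formula gives $\ord_{E'}\omega=ea+e-1$.
For nonzero $\fie\in\Oh_{U,p}$ the logarithmic 3-form
\[ \frac{d\fie}{\fie}\wedge\frac{ds_j}{s_j}\wedge\frac{ds_k}{s_k}
=\pm\frac{\partial_i\fie}{\fie\,s_js_k}\,\omega \]
has at most a simple pole along $E'$. Together with (\ref{eq:int}) this
gives
\[ v(\partial_i\fie)\ge v(\fie)+v_j+v_k-a-1\ge v(\fie)-w_ia. \]
Now let $s_1^{m_1}s_2^{m_2}s_3^{m_3}$ be a monomial of least weight in
the Taylor series of $h$. Then
$\partial_1^{m_1}\partial_2^{m_2}\partial_3^{m_3}h$ is a unit at $p$,
so
\[ 0=v(\partial_1^{m_1}\partial_2^{m_2}\partial_3^{m_3}h)
\ge v_E(h)-a\,w_P(h). \qedhere \]
\end{proof}

\subsection{Curves and smooth points}\label{subsec:smooth}

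Lemma~\ref{lem:local} replaces a curve by its general point, so curves
need no separate treatment. Points of index~2 can be handled along with
smooth points.

Write a form $h$ of degree $n$ as $h_0+uh_1$ with
$h_0,h_1\in\CC[x,y,z,t]$. Its \emph{norm} is the polynomial
\[ N=(h_0+uh_1)(h_0-uh_1)=h_0^2-fh_1^2\in\CC[x,y,z,t], \]
which is weighted homogeneous of degree $2n$. Since $f(0,y,z,t)$ has
odd degree in $t$, it is not a square in $\CC(y,z,t)$. Therefore
\begin{equation}\label{eq:norm}
N(0,y,z,t)\ne0\quad\text{if $h$ is not divisible by $x$.}
\end{equation}

\begin{lemma}\label{lem:12}
If $P$ has index 1 or 2, and $h\in R_n$ is not divisible by $x$, then
$w_P(h)\le n/2$.
\end{lemma}

\begin{proof}
Forgetting $u$ makes $U$ a double cover of $\{\xi=1\}\simeq\CC^3$. Let
$p'$ be the image of $p$. We first check that
$\mult_ph\le\mult_{p'}N$. If $u(p)\ne0$, this holds because the cover
is \'etale at $p$ and $h$ divides $N$. If $u(p)=0$ then, as $U$ is
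smooth, $f$ is one of a system of local coordinates at $p'$. Pulling
back to $U$ replaces this coordinate by $u^2$, which at most doubles
multiplicities. Since $u\mapsto-u$ fixes $p$, we get
$2\mult_ph=\mult_pN\le2\mult_{p'}N$.

If $\xi=x$ then $N(1,y,z,t)$ is a nonzero polynomial of ordinary degree
at most $2n/4$, so $\mult_{p'}N\le n/2$. Otherwise $p'$ lies in the
plane $\{x=0,\ \xi=1\}$. By (\ref{eq:norm}) the restriction of $N$ to
this plane is nonzero. It too has ordinary degree at most $2n/4$, and
the same bound follows.
\end{proof}

\subsection{Singular points of index 3, 4 and 5}\label{subsec:sing}

\begin{lemma}\label{lem:34}
If $P$ has index 3 or 4, and $h\in R_n$ with $n>0$ is not divisible by
$x$, then $w_P(h)<n$.
\end{lemma}

\begin{proof}
Let $r=3$. The Taylor series of $N$ at $p$ is the polynomial
$N(x,y,z,1)$. By (\ref{eq:norm}) it contains a monomial $y^iz^j$, and
$4i+5j\le2n$. Hence
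\[ w_P(h)\le w_P(N)\le i+2j\le\tfrac25(4i+5j)\le\tfrac45n. \]

Let $r=4$, and suppose that $w_P(h)\ge n$. The involution $u\mapsto-u$
preserves $w_P$, so $w_P(N)\ge2n$. Put $N_0=N(0,1,z,t)\ne0$ and
\[ f_0=f(0,1,z,t)=t+\alpha z^2+\cdots. \]
As $z,f_0$ are local coordinates at the origin of the $(z,t)$-plane, we
can expand $N_0=\sum c_{ij}z^if_0^j$. Then $\sum c_{ij}z^iu^{2j}$ is
the part of the Taylor series of $N$ at $p$ that does not involve $x$.
Hence
\begin{equation}\label{eq:4}
i+6j\ge2n\quad\text{whenever }c_{ij}\ne0.
\end{equation}

Now give $z$ and $t$ their original degrees 5 and 6. By (\ref{eq:f}),
the unique term of lowest degree in $z^if_0^j$ is $z^it^j$. If
$c_{ij}\ne0$, its degree $5i+6j$ is at least $2n$, with equality only
for $(i,j)=(0,n/3)$. But $N_0$ has no term of degree greater than $2n$.
So $3$ divides $n$ and
\begin{equation}\label{eq:power}
N_0=c\,t^{n/3},\qquad c\ne0.
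\end{equation}
On the curve $f_0=0$ we have $t=-\alpha z^2+O(z^3)$. Thus
$c_{2n/3,\,0}=c(-\alpha)^{n/3}\ne0$, which contradicts~(\ref{eq:4}).
\end{proof}

The points of index 5 cannot be excluded, since $w_P(x)=1$ and
$w_P(y)=4$ there. The next lemma says that $x$ and $y$ account for all
the forms in question.

\begin{lemma}\label{lem:5}
If $P$ has index 5 and $h\in R_n$ satisfies $w_P(h)\ge n$, then
$h\in\CC[x,y]$.
\end{lemma}

\begin{proof}
Write $h=\sum x^iy^jh_{ij}$, where
$h_{ij}\in\CC[z,t]\oplus u\,\CC[z,t]$ has degree $n-i-4j$. The terms
with $i+4j=n$ lie in $\CC[x,y]$ and have weight $n$ at $P$. Subtract
them; we must show that nothing remains.

Otherwise let $(i,j)$ be lexicographically least with $h_{ij}\ne0$.
Write $h_{ij}=b(z,t)+u\,c(z,t)$, of degree $m=n-i-4j>0$. No other term
of the sum contributes to the coefficient of $x^iy^j$ in the Taylor
series of $h$. This coefficient is therefore
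\[ b(1,t)+c(1,t)\sqrt{1+t^5}\ \in\CC[[t]], \]
for the branch of the square root determined by $p$. It is divisible by
$t^m$, because $w_P(h)\ge n$. Hence $t^m$ divides
\[ b(1,t)^2-(1+t^5)\,c(1,t)^2. \]
This polynomial is nonzero, since $1+t^5$ is not a square in $\CC(t)$.
It comes from a weighted homogeneous polynomial of degree $2m$ in
$z,t$, so its degree in $t$ is at most $2m/6<m$. This is a
contradiction.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem~\ref{thm:aux}}]
Choose $E$ as in~\ref{defns:val}. As $a_E>0$, Lemma~\ref{lem:local}
gives a point $P$ with $w_P(h)\ge n$ for the equations $h$ of all
members of $\HH$. Since $\HH$ is mobile, some such $h$ is not divisible
by $x$. By Lemmas~\ref{lem:12} and~\ref{lem:34}, $P$ has index~5. Now
apply Lemma~\ref{lem:5} to every $h$.
\end{proof}

\section{Birational classification of fibrations and Fano models}
\label{sec:class}

Let $\Phi\colon X\dashto Z$ be birational. We consider two situations.
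\begin{itemize}
\item[(i)] $g\colon Z\to T$ is an elliptic or K3 fibration, and $H$ is
a very ample divisor on $T$.
\item[(ii)] $Z$ is Fano with canonical singularities and $\Phi$ is not
an isomorphism. Here we put $T=Z$ and $g=\mathrm{id}$, and choose $m$
so that $H=-mK_Z$ is very ample.
\end{itemize}
In both, let $\HH$ be the birational transform of $g^*|H|$ on $X$. It
is a mobile system, of some degree $n\ge1$.

\begin{nfi}\label{nfi}
In situations (i) and (ii), $\KXnH$ is nonterminal.
\end{nfi}

\begin{proof}
Resolve $\Phi$ by birational morphisms $\sigma\colon W\to X$ and
$\tau\colon W\to Z$ with $W$ smooth and projective. Let $E_i$ be the
$\sigma$-exceptional prime divisors, and put $L=\tau^*g^*H$. Write
\[ K_W\qeq-\sigma^*A+\sum a_iE_i,\qquad
L\qeq n\sigma^*A-\sum m_iE_i, \]
where $a_i=a_{E_i}$ and $m_i=v_{E_i}(h)\ge0$ for the equation $h$ of a
general member of $\HH$. Suppose that $\KXnH$ is terminal, so that
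$c_i=a_i-m_i/n>0$ for all $i$.

(i) For small rational $\ep>0$ the divisor
\[ K_W+\bigl(\tfrac1n+\ep\bigr)L\qeq
\ep n\,\sigma^*A+\sum(c_i-\ep m_i)E_i \]
is big. So is its restriction to a general fibre $F$ of $W\to T$, and
this restriction is $K_F$. But $F$ is birational to an elliptic curve
or a K3 surface, a contradiction.

(ii) We have
\[ K_W+\tfrac1nL\qeq D:=\sum c_iE_i,\qquad K_W+\tfrac1mL\qeq D', \]
where $D'$ is effective and $\tau$-exceptional because $Z$ is
canonical. Since $D$ and $D'$ are effective and exceptional, no
multiple of either moves. If $m\ne n$, one of them is $\QQ$-linearly
equivalent to the other plus a positive multiple of the big divisor
$L$, which is impossible. So $m=n$ and $D\qeq D'$, whence $D=D'$. In
particular every $E_i$ is $\tau$-exceptional. For sufficiently
divisible $k>0$ it follows that
\[ H^0(X,knA)=H^0\Bigl(W,\,kL+k\sum m_iE_i\Bigr)=H^0(Z,kH). \]
Thus $\Phi$ identifies the very ample complete linear systems $|knA|$
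and $|kH|$. It is therefore an isomorphism, contrary to assumption.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem~\ref{thm:main}}]
In situation (i) or (ii), use $g\circ\Phi$ to regard $\CC(T)$ as a
subfield of $\CC(X)$. It is generated by the ratios of the equations of
members of $\HH$. So \ref{nfi} and Theorem~\ref{thm:aux} give
\[ \CC(T)\subset\CC(y/x^4). \]
Hence $\dim T=1$, which proves (b) and (c).

For (a), the field $\CC(T)$ is algebraically closed in
$\CC(Z)=\CC(X)$, because $Z$ is normal and $g_*\Oh_Z=\Oh_T$. As $y/x^4$
is algebraic over $\CC(T)$, the inclusion above is an equality. Since
$T$ is a normal projective curve, this equality defines the required
isomorphism $\iota\colon\PP^1\to T$.
\end{proof}

\begin{rk}\label{rk:special}
The assumption $\alpha\ne0$ was used only in the last line of the proof
of Lemma~\ref{lem:34}. Although it is not needed for
Theorem~\ref{thm:main}, we record what happens when $X$ is quasismooth
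with $\alpha=0$. A substitution $t\mapsto t+c_1xz+c_2x^2y$ removes
$xy^6z$ and $x^2y^7$ from $f$. We claim that $X$ then has exactly two
birational K3 fibrations, given by $(x^4,y)$ and $(x^6,t)$, and that
(b) and (c) still hold.

The polynomial $f(1,y,z,\lambda)$ now has ordinary degree~6. Its
leading form is $G(y,z)+\lambda y^6$, where $G$ contains $z^6$ and is
independent of $\lambda$. For general $\lambda$ this form has distinct
roots. As in Proposition~\ref{prop:K3}, it follows that $(x^6,t)$ gives
a K3 fibration.

Next let $P$ be the point of index 4. Since $w_P(t)\equiv6\pmod4$, we
have $w_P(t)\ge2$. Every monomial $x^iz^jt^k$ of $f(x,1,z,t)$ has
$i+j+2k\equiv2\pmod4$, and $x^2$, $xz$, $z^2$ are absent. So every term
of $u^2-f(x,1,z,t)$ other than $t$ has weight at least~6, and hence
$w_P(t)\ge6$.

Suppose $h=h_0+uh_1\in R_n$ has $w_P(h)\ge n>0$. The same inequality
holds for its even and odd parts $h_0$ and $uh_1$. Each of these is
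therefore either divisible by $x$ or has a norm satisfying
(\ref{eq:power}). As $f_0$ does not divide a power of $t$, we get
$h\equiv c\,t^{n/6}\pmod x$ for a constant $c$, which is zero unless
$6$ divides $n$. Induction on $n$, applied to $(h-ct^{n/6})/x$, shows
that $h\in\CC[x,t]$. The proof of Theorem~\ref{thm:main} now gives
$\CC(T)\subset\CC(y/x^4)$ or $\CC(T)\subset\CC(t/x^6)$, and the claim
follows.
\end{rk}

\end{document}
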